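# Splicing braid varieties via intrinsic seeds: cluster charts, half twists and Richardson varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the splicing conjecture of Gorsky, Kim, Scroggin and Simental. Each of their open subsets of a braid variety is the non-vanishing locus of some cluster variables from a single seed, and its decomposition as a product of two braid varieties is a quasi-cluster isomorphism. The result holds for every positive braid, every cutting point and every Weyl group element, in all simply-laced types. The proof constructs no sequence of mutations. Instead, we recover a seed from its torus and a canonical 2-form, and show that a Demazure weave still defines a cluster torus when it runs through the half twist closing up the braid. As an application, every maximal chain in a Bruhat interval determines a cluster torus of the corresponding open Richardson variety.

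## 1 Introduction

Braid varieties form a common generalisation of open Richardson varieties, positroid varieties and double Bott–Samelson cells. Their cluster structures were constructed by Casals, Gorsky, Gorsky, Le, Shen and Simental [CGGLSS] using weaves, and independently by Galashin, Lam, Sherman-Bennett and Speyer [GLSBS, GLSB].

Gorsky, Kim, Scroggin and Simental [GKSS] then observed that cutting a braid in two has a geometric counterpart. Any braid variety is covered by open sets, each isomorphic to a product of two smaller braid varieties. They conjectured that these *splicing* isomorphisms respect the cluster structures [GKSS, Conj. 1.4], and proved this for the splicing maps coming from double Bott–Samelson varieties [GKSS, Thm. 1.8]. Mizuno [Mi] recently obtained a further case by writing down mutation sequences along weaves. Our goal is to prove the conjecture in general.

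Our approach resembles that of Grabowski and Pressland [GP]. They view an exchange matrix as a map of lattices attached intrinsically to a cluster-tilting subcategory. Any two such subcategories are then compared directly, by index isomorphisms respecting this map and the associated forms, without passing through mutations. We make a similar comparison with torus charts in place of cluster-tilting subcategories, although we do not use their categorical theorems. Our argument has three main features.

- We treat the exchange matrix as a *map of lattices*, from boundary divisors to characters, which is determined up to signs by the open embedding of the torus.
- The signs are fixed by a *canonical 2-form*, whose definition involves no seed.
- The conjecture thereby reduces to an *equality of open subsets*, which we establish using divisibility in the positive braid monoid.

### 1.1 Splicing

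Let $G$ be a simple, simply connected complex group of simply-laced type, with Weyl group $W$ and longest element $w_0$. The setting of [GKSS] is the flag variety of $\mathrm{SL}_k$. Write $F_w$ for the coordinate flag indexed by $w\in W$, and $\underline w$ for the positive braid lifting $w$. For a positive braid $\beta$ with Demazure product $w_0$, the braid variety $X(\beta)$ consists of the chains of flags of type $\beta$ from $F_e$ to $F_{w_0}$.

Given a factorisation $\beta=\beta_1\beta_2$ and $w\in W$, let $U\subseteq X(\beta)$ be the open set on which the flag between $\beta_1$ and $\beta_2$ is opposite to $F_{w_0w}$. When $U$ is non-empty, there is a splicing isomorphism
$$\Psi\colon U\xrightarrow{\ \sim\ } X(\underline{w^{-1}w_0}\,\beta_1)\times X(\beta_2\,\underline w).$$

**Theorem** (Theorem 6.2). *Assume $U\neq\varnothing$. There is a seed of $X(\beta)$, with a set $S$ of mutable indices, such that*

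1. *$U$ is the locus on which the cluster variables indexed by $S$ are non-zero,*
2. *freezing these variables defines a cluster structure on $U$, and*
3. *$\Psi$ is a quasi-cluster isomorphism for this structure.*

### 1.2 Weaves meeting the half twist

The two ends of a point of $X(\beta)$ are joined by a unique chain of type $\Delta=\underline{w_0}$, so we may regard it as a closed chain of type $\Delta\beta$. The weaves of [CGGLSS] leave this half twist untouched. Splicing, on the other hand, cuts it into two pieces and gives one to each factor. The following result overcomes this difficulty.

**Theorem** (Theorem 4.5). *Let $x=y\sigma_i^2y'$ be a positive braid divisible by $\Delta$. Then $x^-=y\sigma_iy'$ is also divisible by $\Delta$, and cluster charts on closed chains of type $x^-$ pull back to cluster charts on closed chains of type $x$.*

### 1.3 Richardson varieties

For $u\leqslant v\leqslant w$, the open Richardson variety $R(u,w)$ has a well-known open subset isomorphic to $R(u,v)\times R(v,w)$ (cf. [KL]). We deduce that this subset is a cluster localisation, and that iterating along a maximal chain gives a cluster torus (Corollary 6.4).

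## 2 Cluster charts

### 2.1 Definitions and first properties

**Definition 2.1.** A *cluster variety* is a smooth irreducible affine complex variety $X$ such that $\mathcal O(X)$ is factorial and carries a skew-symmetric cluster algebra structure of geometric type, with frozen variables inverted. We require really full rank: the rows of an extended exchange matrix span $\mathbb Z^n$, where $n$ is the number of mutable indices.

This class contains $\mathbb G_m$ and is closed under products. Let $s$ be a seed, with variables $x_u$ and exchange matrix $(b_{uv})$. The *cluster torus* $T_s\subseteq X$ is the locus on which all the $x_u$ are non-zero.

Cluster variables are irreducible, and units are scalar multiples of Laurent monomials in the frozen variables [GLS, Thm. 1.3]. The components of $X\setminus T_s$ are therefore the distinct prime divisors $D_v=\{x_v=0\}$, for $v$ mutable.

Put $\hat y_v=\prod_u x_u^{b_{uv}}$. The exchange matrix is the matrix of the map
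$$p_s\colon \bigoplus_{v\text{ mutable}}\mathbb Z\,[D_v]\longrightarrow \mathcal O(T_s)^\times/\mathbb C^\times,\qquad [D_v]\longmapsto[\hat y_v],$$
which plays the role of the map $\beta_{\mathcal T}$ in [GP].

Let $\partial_v=x_v\,\partial/\partial x_v$. This vector field is characterised by
$$\iota_{\partial_v}\,d\log f=\operatorname{ord}_{D_v}f\qquad\text{for all }f\in\mathcal O(T_s)^\times. \tag{2.1}$$

**Definition 2.2.** A 2-form $\Omega$ on $X$ is *compatible* if $\iota_{\partial_v}\Omega=d\log\hat y_v$ for every seed and every mutable index $v$.

Up to a universal constant, the mutation-invariant form $\sum b_{uv}\,d\log x_u\wedge d\log x_v$ of [GSV] is compatible. For two forms on a variety $U$, we write $\Omega\equiv\Omega'$ if their difference is a linear combination of forms $d\log f\wedge d\log g$ with $f,g\in\mathcal O(U)^\times$.

**Definition 2.3** (cf. [Fr]). An isomorphism $\Phi\colon X\to X'$ of cluster varieties is *quasi-cluster* if there are seeds $s$ of $X$ and $t$ of $X'$, and an identification of their mutable indices, such that $\Phi^*x^t_v/x^s_v$ is a unit and $\Phi^*\hat y^t_v=\hat y^s_v$ for each mutable $v$.

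Non-zero scalars count as units here, so the signs chosen in normalising cluster variables play no role.

### 2.2 Comparing seeds

The next proposition rests on the description of mutation by Gross, Hacking and Keel [GHK].

**Proposition 2.4.** *Let $X$ be a cluster variety, and let $U\subseteq X$ be an open subvariety with its own structure of a cluster variety. Suppose that $T_s=T_t$ for seeds $s$ of $X$ and $t$ of $U$. Let $S$ be the set of mutable indices $v$ of $s$ with $D_v\cap U=\varnothing$.*

1. *We have $U=X\setminus\bigcup_{v\in S}D_v$. The mutable indices of $t$ identify with the mutable indices $v\notin S$ of $s$, in such a way that $x_v^t/x_v^s\in\mathcal O(U)^\times$.*
2. *For each such $v$, we have $\hat y^t_v=(\hat y^s_v)^{\pm1}$.*
3. *For each such $v$, we have $T_{\mu_vs}=T_{\mu_vt}$.*

*In particular, every cluster torus of $U$ is a cluster torus of $X$.*

*Proof.* Write $T=T_s=T_t$.

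(1) Since $U$ is affine, $X\setminus U$ has pure codimension one. It is contained in $X\setminus T$, and so is a union of divisors $D_v$. The components of $U\setminus T$ are the $D_v\cap U$ with $v\notin S$, which gives the identification of indices. The functions $x_v^s$ and $x_v^t$ have the same divisor on $U$, so their ratio is a unit.

(2) Let $L_v\subseteq\mathcal O(T)^\times$ be the group of functions of order zero along $D_v$. These are the scalar multiples of Laurent monomials in the $x_u^s$ with $u\neq v$.

The torus $T_{\mu_vs}$ has coordinates $x^s_u$, for $u\ne v$, together with $(1+\hat y^s_v)/x^s_v$. It meets $D_v$ in the hypersurface $\hat y^s_v=-1$. Really full rank implies that the exponent vector of $\hat y_v^s$ is primitive, so this hypersurface is a coset of a subtorus of codimension one. Hence the elements of $L_v$ that are constant on $D_v$ form the group $\mathbb C^\times\cdot(\hat y^s_v)^{\mathbb Z}$.

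This group depends only on $T$ and the valuation $\operatorname{ord}_{D_v}$, so it also equals $\mathbb C^\times\cdot(\hat y^t_v)^{\mathbb Z}$. Thus $\hat y^t_v=c\,(\hat y^s_v)^{\pm1}$ for a scalar $c$. Both exchange ratios take the value $-1$ on $D_v$, so $c=1$.

(3) The ring $\mathcal O(T_{\mu_vs})$ is generated by $L_v$ and $\big((1+\hat y_v^s)/x_v^s\big)^{\pm1}$. By (1) and (2), replacing $s$ by $t$ multiplies $(1+\hat y_v)/x_v$ by an element of $L_v$. The two tori therefore have the same coordinate ring inside $\mathbb C(X)$, and so are equal.

The final statement follows by applying (3) repeatedly. ∎

**Corollary 2.5.** *In the setting of Proposition 2.4, freezing $S$ in $s$ defines a cluster structure on $U$. If moreover $X$ and $U$ have compatible forms with $\Omega_X|_U\equiv\Omega_U$, then the identity of $U$ is a quasi-cluster isomorphism between this structure and the given one.*

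*Proof.* The units of $\mathcal O(U)$ are the elements of $\mathcal O(T)^\times$ of order zero along every $D_v$ with $v\notin S$. Up to scalars, they are generated by the frozen variables of $s$ and the $x_v^s$ with $v\in S$.

By Proposition 2.4(1) and (3), any sequence of mutations outside $S$ produces the same cluster variables from $s$ and from $t$, up to such units. The cluster algebra of the frozen seed is therefore $\mathcal O(U)$.

Now let $v\notin S$ be mutable. By (2.1), the vector field $\partial_v$ is the same for $s$ and $t$, and it annihilates $d\log f$ for all $f\in\mathcal O(U)^\times$. Hence
$$d\log\hat y_v^s=\iota_{\partial_v}\Omega_X=\iota_{\partial_v}\Omega_U=d\log\hat y^t_v.$$
Since $\hat y_v^s$ is not constant, the sign in Proposition 2.4(2) is positive. ∎

When the conclusion of the corollary holds, we call $U$ a *cluster localisation* of $X$. In this case $p_t$ is the restriction of $p_s$, which is our analogue of the commutative squares relating exchange matrices in [GP].

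## 3 Braid varieties

### 3.1 Chains of flags

Fix a Borel subgroup $B=HN$ of $G$, with $H$ a maximal torus and $N$ the unipotent radical. Choose a pinning, with root subgroups $x_i$ and $y_i$ for the roots $\pm\alpha_i$, and lifts $\dot w$ of the elements of $W$. Put
$$B_i(z)=x_i(z)\dot s_i,\qquad F_w=\dot wB\in G/B.$$
A pair of flags $(gB,g'B)$ is in *position* $w$ if $g^{-1}g'\in B\dot wB$, and is *opposite* if $w=w_0$. The flags in position $s_i$ from $gB$ are the $gB_i(z)B$, for $z\in\mathbb C$.

We use the following standard properties of the positive braid monoid [BS]. It is cancellative, and any two elements have a least common multiple $\vee$ for the prefix order $\preccurlyeq$. The prefixes of $\Delta$ are the *simple* elements $\underline w$, and no word representing one of them contains a square. We have $\Delta x=x^*\Delta$, where $\sigma_i^*=\sigma_{i^*}$ and $s_{i^*}=w_0s_iw_0$.

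A *chain* of type $\sigma_{i_1}\cdots\sigma_{i_\ell}$ is a sequence of $\ell+1$ flags whose consecutive pairs are in positions $s_{i_1},\dots,s_{i_\ell}$. A chain of reduced type is determined by its two ends, and so braid moves induce isomorphisms between varieties of chains. These isomorphisms are independent of the sequence of moves [De].

We thus obtain a $G$-variety $\operatorname{Conf}(x)$ for each positive braid $x$. A point $A\in\operatorname{Conf}(x)$ has a well-defined flag $A(y)$ for each prefix $y\preccurlyeq x$. Let $\operatorname{Conf}^{\mathrm{op}}(x)$ be the open set on which $A(1)$ and $A(x)$ are opposite. It is non-empty if and only if the Demazure product $\delta(x)$ is $w_0$.

**Definition 3.1.** For $\delta(\beta)=w_0$, the *braid variety* of $\beta$ is
$$X(\beta)=\{A\in\operatorname{Conf}(\beta): A(1)=F_e,\ A(\beta)=F_{w_0}\}.$$

Given a word for $\beta$, this variety has coordinates $z_1,\dots,z_\ell$, in which the flags of $A$ are $B_{i_1}(z_1)\cdots B_{i_r}(z_r)B$.

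### 3.2 Weaves and the cluster structure

Let $x=y\sigma_i^2y'$. On the open set where $A(y)\ne A(y\sigma_i^2)$, forgetting the flag $A(y\sigma_i)$ defines a surjection onto $\operatorname{Conf}(y\sigma_iy')$. We call this map a *merge*.

A *Demazure weave* $\mathfrak w$ for $x$ is a sequence of braid moves and merges ending in a reduced word for $\delta(x)$. Every positive braid has one. Let $\operatorname{Conf}(\mathfrak w)\subseteq\operatorname{Conf}(x)$ be the $G$-stable open set on which all the merges of $\mathfrak w$ are defined. The ends of any chain in this set are in position $\delta(x)$.

Fix a non-degenerate invariant symmetric form on the Lie algebra of $G$. For morphisms $f,g,f_1,\dots,f_n$ from a variety to $G$, put
$$(f\,|\,g)=\langle f^{-1}df\wedge dg\,g^{-1}\rangle,\qquad (f_1|\cdots|f_n)=\sum_{r=2}^n(f_1\cdots f_{r-1}\,|\,f_r).$$
Following Mellit [Me], define the 2-form $\Omega_\beta=(B_{i_1}(z_1)|\cdots|B_{i_\ell}(z_\ell))$ on $X(\beta)$.

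The next theorem is all that we use about the cluster structure on $X(\beta)$.

**Theorem 3.2** ([CGGLSS, Thm. 1.1, §§4–5, 8–9]). *Let $\delta(\beta)=w_0$.*

1. *The variety $X(\beta)$ is a cluster variety in the sense of Definition 2.1, with cluster structure independent of the word chosen for $\beta$.*
2. *For every Demazure weave $\mathfrak w$ for $\beta$, the set $T_{\mathfrak w}=X(\beta)\cap\operatorname{Conf}(\mathfrak w)$ is a cluster torus.*
3. *There is a non-zero constant $\kappa$, independent of $\beta$ and the chosen word, such that $\kappa\Omega_\beta$ is compatible.*

**Definition 3.3.** A *chart* of $\operatorname{Conf}^{\mathrm{op}}(\beta)$ is a $G$-stable open subset whose intersection with $X(\beta)$ is a cluster torus.

**Lemma 3.4.** *Suppose that $\delta(\sigma_iy)=w_0$, and let $\mathfrak w$ be a Demazure weave for $y$. Then the points of $\operatorname{Conf}^{\mathrm{op}}(\sigma_iy)$ whose subchain of type $y$ lies in $\operatorname{Conf}(\mathfrak w)$ form a chart. The same holds with $y\sigma_i$ in place of $\sigma_iy$.*

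*Proof.* Applying $\mathfrak w$ to $y$ turns $\sigma_iy$ into either $\Delta$ or $\sigma_i\Delta$. In the second case, we complete the weave by writing $\sigma_i\Delta=\sigma_i^2\,\underline{s_iw_0}$ and merging. This last merge is always defined, since otherwise the ends of the chain would be in position $s_iw_0$. The claim now follows from Theorem 3.2(2), and the argument for $y\sigma_i$ is symmetric. ∎

The following is the operation of pinching a crossing (cf. [GSW]).

**Proposition 3.5.** *Let $\delta(y)=w_0$. On the open subset of $\operatorname{Conf}^{\mathrm{op}}(\sigma_iy)$ where $A(\sigma_i)$ is opposite to the last flag, let $\pi$ be the map to $\operatorname{Conf}^{\mathrm{op}}(y)$ forgetting the first flag. Then the preimage under $\pi$ of any chart is a chart.*

*Proof.* The domain of $\pi$ meets $X(\sigma_iy)$ in the set $z_1\neq0$, on which $A(\sigma_i)=y_i(z_1^{-1})B$. Since $y_i(z_1^{-1})$ fixes $F_{w_0}$, the map
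$$A\longmapsto\big(y_i(z_1^{-1})^{-1}\cdot\pi(A),\ z_1\big)$$
identifies this set with $X(y)\times\mathbb G_m$. For any $G$-stable subset $O$, it identifies $\pi^{-1}(O)\cap X(\sigma_iy)$ with $(O\cap X(y))\times\mathbb G_m$.

By Lemma 3.4, the torus $T_{\mathfrak w}\times\mathbb G_m$ is a cluster torus of $X(\sigma_iy)$. Proposition 2.4 then shows that the same is true of every cluster torus of $X(y)\times\mathbb G_m$. ∎

## 4 Closed chains

For a positive braid $x$, write
$$Z(x)=\{A\in\operatorname{Conf}(x):A(1)=A(x)\}.$$
A factorisation $x=v\Delta v'$ determines a $G$-equivariant isomorphism
$$\rho_v\colon Z(x)\xrightarrow{\ \sim\ }\operatorname{Conf}^{\mathrm{op}}(v'v),$$
given by reading the closed chain from $A(v\Delta)$ round to $A(v)$. Such a factorisation exists if and only if $\Delta\preccurlyeq x$.

### 4.1 Change of half twist

We first check that the position of the half twist is immaterial. This also follows from the invariance under cyclic rotation proved in [CGGLSS].

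**Proposition 4.1.** *Suppose that $\Delta\preccurlyeq x$ and $Z(x)\neq\varnothing$. The collection of sets $\rho_v^{-1}(O)$, for $O$ a chart, is independent of the factorisation $x=v\Delta v'$.*

*Proof.* By induction on the length of $v$, it suffices to compare the factorisations
$$x=v_0\,\Delta\,(\sigma_iv')=(v_0\sigma_{i^*})\,\Delta\,v'.$$
Put $y=v'v_0$. The two factorisations identify $\operatorname{Conf}^{\mathrm{op}}(\sigma_iy)$ with $\operatorname{Conf}^{\mathrm{op}}(y\sigma_{i^*})$, preserving the subchain of type $y$.

A point of $X(\sigma_iy)$ corresponds to a chain of type $y\sigma_{i^*}$ with first flag $B_i(z_1)F_e$ and last flag $F_{s_iw_0}=B_i(z_1)F_{w_0}$. Translating by $B_i(z_1)^{-1}$ therefore gives a map
$$X(\sigma_iy)\longrightarrow X(y\sigma_{i^*}).\tag{4.1}$$
The penultimate flag of the image is $B_i(z_1)^{-1}F_{w_0}$, and $z_1$ is a coordinate on the affine line of flags in position $s_{i^*}$ from $F_{w_0}$. Thus (4.1) is an isomorphism.

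By Lemma 3.4, a Demazure weave for $y$ determines a cluster torus on each side of (4.1), and these tori correspond. By Proposition 2.4, applied to (4.1) and its inverse, all cluster tori correspond. ∎

**Definition 4.2.** The sets appearing in Proposition 4.1 are the *charts* of $Z(x)$.

### 4.2 Moving a square

For $k\ne i$, write $\sigma_i\vee\sigma_k=\sigma_ie=e\sigma_j$. Explicitly, $e=\sigma_k$ and $j=i$ if the two generators commute, while $e=\sigma_k\sigma_i$ and $j=k$ otherwise. These elements $e$ are the elementary ribbons familiar from the study of parabolic subgroups of Artin groups [Pa].

If $x=y\sigma_i^2ey''$, then also $x=ye\sigma_j^2y''$. We call the passage from the first expression to the second a *push* of the square.

**Lemma 4.3.** *A push changes neither the domain of the associated merge nor the merge itself.*

*Proof.* Both merges have target $\operatorname{Conf}(y\sigma_iey'')=\operatorname{Conf}(ye\sigma_jy'')$.

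Consider the flags $A(y)$ and $A(y\sigma_i^2e)=A(ye\sigma_j^2)$. By the first expression, their position is that of the simple element $\sigma_ie$ if $A(y)\neq A(y\sigma_i^2)$, and that of $e$ otherwise. By the second, it is that of $e\sigma_j=\sigma_ie$ if $A(ye)\ne A(ye\sigma_j^2)$, and that of $e$ otherwise. The two domains therefore agree.

On this domain, each merge retains the subchains of types $y$ and $y''$, and joins them by the unique chain of reduced type $\sigma_ie$. ∎

**Lemma 4.4.** *Suppose that $\Delta\preccurlyeq x=y\sigma_i^2y'$. After finitely many pushes, we may assume that $\Delta\preccurlyeq y\sigma_i$.*

*Proof.* Write $y\vee\Delta=yc$. Since $y\Delta=\Delta y^*$ is a common multiple of $y$ and $\Delta$, the element $c$ is simple. Since $x$ is also a common multiple, $c\preccurlyeq\sigma_i^2y'$. If $c\preccurlyeq\sigma_i$, then we are done.

Otherwise, as $c$ contains no square, there is some $k\neq i$ such that $\sigma_i\sigma_k\preccurlyeq c$ or $\sigma_k\preccurlyeq c$. In the first case, cancellation gives $\sigma_k\preccurlyeq\sigma_iy'$. In the second, $\sigma_ie=\sigma_i\vee\sigma_k\preccurlyeq\sigma_i^2y'$, and so again $\sigma_k\preccurlyeq e\preccurlyeq\sigma_iy'$.

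In either case, $\sigma_i$ and $\sigma_k$ are both prefixes of $\sigma_iy'$. Hence $\sigma_ie\preccurlyeq\sigma_iy'$, that is, $e\preccurlyeq y'$. We may therefore push the square, which shortens $y'$, and the result follows by induction. ∎

For example, in type $\mathsf A_2$ the braid $\sigma_1^2\sigma_2\sigma_1$ is divisible by $\Delta$. One push rewrites it as $\sigma_2\sigma_1\sigma_2^2$, in which the first letter of the square completes a half twist.

### 4.3 Pulling back charts

**Theorem 4.5.** *Let $x=y\sigma_i^2y'$ and $x^-=y\sigma_iy'$, and suppose that $\Delta\preccurlyeq x$. Then $\Delta\preccurlyeq x^-$. If $Z(x^-)\neq\varnothing$, then the preimage of any chart of $Z(x^-)$ under the merge is a chart of $Z(x)$.*

*Proof.* By Lemmas 4.3 and 4.4, we may assume that $y\sigma_i=v\Delta$ for some positive braid $v$. Then
$$x=v\Delta\,\sigma_iy',\qquad x^-=v\Delta\,y',$$
which proves the first claim.

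For the second, note that $Z(x)\neq\varnothing$ since merges are surjective. By Proposition 4.1, we may describe charts using
$$\rho_v\colon Z(x)\xrightarrow{\ \sim\ }\operatorname{Conf}^{\mathrm{op}}(\sigma_iy'v),\qquad \rho_v\colon Z(x^-)\xrightarrow{\ \sim\ }\operatorname{Conf}^{\mathrm{op}}(y'v).$$
The chain $\rho_v(A)$ has first flag $A(y\sigma_i)$, second flag $A(y\sigma_i^2)$ and last flag $A(v)$.

Cancellation gives $y=v\,\underline{w_0s_i}$, so the pair $(A(v),A(y))$ is in position $w_0s_i$. It follows that $A(y\sigma_i^2)$ is opposite to $A(v)$ precisely when it differs from $A(y)$. Under $\rho_v$, the merge is therefore the map $\pi$ of Proposition 3.5, with the same domain. That proposition completes the proof. ∎

## 5 A canonical form

We now show that Mellit's form is additive under cutting a closed chain, using the calculus of [Me]. Throughout this section, all maps are morphisms defined on a fixed variety $U$.

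The following identities are immediate from the definition.

- We have $(f|g)+(fg|h)=(f|gh)+(g|h)$. Thus, replacing a consecutive block of entries in a bracket by its product subtracts the bracket of that block.
- We have $(f|f^{-1})=0$. Consequently, $(f_1|\cdots|f_n)$ is invariant under cyclic permutations when $f_1\cdots f_n=1$.
- For constant $a\in G$, we have $(af|g)=(f|g)=(f|ga)$.
- If $b$ and $b'$ take values in $B$, then $(b|b')$ depends only on their components in $H$, and so $(b|b')\equiv0$.

**Lemma 5.1.** *For $b\colon U\to B$ and $z\colon U\to\mathbb C$, write $bB_i(z)=B_i(z')b'$ with $b'\colon U\to B$. Then $(b\,|\,B_i(z))=0=(B_i(z')\,|\,b')$.*

*Proof.* The form $dB_i(z)B_i(z)^{-1}$ takes values in the root space of $\alpha_i$, which is orthogonal to $\operatorname{Lie}B$. This gives the first equality.

Let $N_i$ be the unipotent radical of the minimal parabolic subgroup attached to $i$. We may write $bx_i(z)=x_i(z')b''$ with $b''\in HN_i$, and then $b'=\dot s_i^{-1}b''\dot s_i\in HN_i$. The form $B_i(z')^{-1}dB_i(z')$ takes values in the root space of $-\alpha_i$, which is orthogonal to $\operatorname{Lie}(HN_i)$. This gives the second equality. ∎

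We may therefore slide a $B$-valued entry to the right through entries $B_i(z)$ without changing a bracket.

Fix a word $\sigma_{i_1}\cdots\sigma_{i_n}$ for $x$, a family $A\colon U\to Z(x)$, and a lift $g\colon U\to G$ of its first flag. There are unique functions $z_r$ such that the flags of $A$ are $gf_1\cdots f_rB$, where $f_r=B_{i_r}(z_r)$. Since the chain is closed, $b=f_1\cdots f_n$ takes values in $B$. Define
$$\Theta(A)=(f_1|\cdots|f_n).$$

**Proposition 5.2.**

1. *Up to $\equiv$, the form $\Theta(A)$ is independent of $g$, and of the choice of starting point on the closed chain.*
2. *Suppose that the word is a concatenation $\omega_1\omega_2$, with corresponding subchains $A_1$ and $A_2$. Suppose also that $g_1,g_2\colon U\to G$ are such that $\Psi_j=g_jA_j$ takes values in $X(\omega_j)$. Then*
$$\Theta(A)\equiv\Psi_1^*\Omega_{\omega_1}+\Psi_2^*\Omega_{\omega_2}.$$

*Proof.* (1) Any other lift has the form $gc^{-1}$ with $c\colon U\to B$. Its entries $f_r'$ are obtained by sliding $c$ through the $f_r$, so that
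$$(c|f_1|\cdots|f_n)=(f'_1|\cdots|f_n'|c')$$
for some $c'\colon U\to B$. The left-hand side is $(f_1|\cdots|f_n)+(c|b)$, and the right-hand side is $(f_1'|\cdots|f_n')+(f_1'\cdots f_n'|c')$. Both correction terms are $\equiv0$.

To move the starting point, write $b^{-1}f_1=B_{i_1}(z')c$ with $c\colon U\to B$. Then
$$\Theta(A)=(f_1|\cdots|f_n|b^{-1})=(f_2|\cdots|f_n|b^{-1}|f_1)=(f_2|\cdots|f_n|B_{i_1}(z')|c).$$
The product of the entries in the last bracket is $1$, so $c$ may be omitted from it. What remains is $\Theta$ of the rotated chain, computed using the lift $gf_1$.

(2) Let $q_j$ be the product of the entries of $\Psi_j^*\Omega_{\omega_j}$. Since $\Psi_j$ ends at $F_{w_0}$, we have $q_j=\dot w_0b_j$ with $b_j\colon U\to B$. Both $g_1^{-1}q_1$ and $g_2^{-1}$ lift the last flag of $A_1$, so $g_2^{-1}=g_1^{-1}q_1c$ for some $c\colon U\to B$. Since the chain is closed, $b_0=q_1cq_2$ takes values in $B$.

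Form the bracket consisting of the entries for $\Psi_1$, then $c$, then the entries for $\Psi_2$. Sliding $c$ to the right shows that it is $\equiv\Theta(A)$, computed using the lift $g_1^{-1}$. Grouping its entries instead shows that it equals
$$\Psi_1^*\Omega_{\omega_1}+\Psi_2^*\Omega_{\omega_2}+(q_1|c)+(q_1c\,|\,q_2).$$
Here $(q_1|c)=(b_1|c)\equiv0$, and
$$(q_1c\,|\,q_2)=-(b_0\,|\,q_2^{-1})=-(b_0\,|\,b_2^{-1})\equiv0,$$
as required. ∎

## 6 Splicing

### 6.1 The main theorem

Let $\beta=\beta_1\beta_2$ with $\delta(\beta)=w_0$, and let $w\in W$. Put
$$\omega_1=\underline{w^{-1}w_0}\,\beta_1,\qquad \omega_2=\beta_2\,\underline w,\qquad x=\Delta\beta=\underline w\,\omega_1\,\beta_2.$$
Using $\rho_1$, we regard a point of $X(\beta)$ as a closed chain of type $x$ beginning at $F_{w_0}$. This chain passes through $P=F_{w_0w}$ at the prefix $\underline w$, and through a flag $Q$ at the prefix $\Delta\beta_1$. These two flags divide it into a chain $A_1$ of type $\omega_1$ from $P$ to $Q$, and a chain $A_2$ of type $\omega_2$ from $Q$ to $P$.

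Let $U\subseteq X(\beta)$ be the open set on which $P$ and $Q$ are opposite, and assume that $U\neq\varnothing$. In particular, $\delta(\omega_1)=\delta(\omega_2)=w_0$.

**Definition 6.1.** A *splicing map* is an isomorphism $\Psi\colon U\to X(\omega_1)\times X(\omega_2)$ of the form $A\mapsto(g_1A_1,g_2A_2)$, for morphisms $g_1,g_2\colon U\to G$.

Such maps are constructed in [GKSS]. Our definition allows for any choice of normalisation, and we recall briefly why one exists in every type.

Translate by a fixed lift of $(w_0w)^{-1}$, so that $P$ becomes $F_e$. There is then a unique element of $N$ taking $Q$ to $F_{w_0}$. This defines $g_1$, and we put $g_2=\dot w_0^{-1}g_1$.

Conversely, a point of $X(\omega_1)\times X(\omega_2)$ glues to a closed chain through $F_e$ and $F_{w_0}$. The two ends of its half twist lie in the $N$-orbits of $F_{w^{-1}}$ and $F_{w^{-1}w_0}$. The stabilisers of these two flags are complementary subgroups of $N$, so $N$ acts simply transitively on the product of the two orbits. Moving the ends back to these coordinate flags, and undoing the initial translation, gives the inverse map.

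**Theorem 6.2.** *Let $\Psi$ be a splicing map. There is a seed $s$ of $X(\beta)$, with a set $S$ of mutable indices, such that*

1. *$U=\{x_v\neq0\text{ for all }v\in S\}$,*
2. *freezing $S$ in $s$ defines a cluster structure on $U$, and*
3. *$\Psi$ is a quasi-cluster isomorphism from $U$, with this structure, to $X(\omega_1)\times X(\omega_2)$.*

*Proof.* Choose Demazure weaves $\mathfrak w_1$ for $\omega_1$ and $\mathfrak w_2$ for $\omega_2$. Applying $\mathfrak w_1$ to the middle factor of $x=\underline w\,\omega_1\beta_2$ gives a sequence of braid moves and merges from $x$ to
$$x'=\underline w\,\Delta\,\beta_2.$$
This factorisation of $x'$ identifies $Z(x')$ with $\operatorname{Conf}^{\mathrm{op}}(\omega_2)$. In particular, $Z(x')$ is non-empty, and hence so is the variety of closed chains at each intermediate stage. Moreover, $\operatorname{Conf}(\mathfrak w_2)$ is a chart of $Z(x')$.

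Since $\Delta\preccurlyeq x$, the first part of Theorem 4.5 shows that every intermediate braid is divisible by $\Delta$. The second part then shows that the preimage of our chart in $Z(x)$ is a chart. The merges of $\mathfrak w_1$ do not affect $A_2$, so this preimage is
$$\{A\in Z(x):A_1\in\operatorname{Conf}(\mathfrak w_1),\ A_2\in\operatorname{Conf}(\mathfrak w_2)\}.$$
Its intersection with $X(\beta)$ is contained in $U$, and equals $\Psi^{-1}(T_{\mathfrak w_1}\times T_{\mathfrak w_2})$ because both conditions are $G$-stable.

Give $U$ the cluster structure transported along $\Psi$. We have shown that one of its cluster tori is the torus $T_s$ of a seed $s$ of $X(\beta)$. Statements (1) and (2) follow from Proposition 2.4 and Corollary 2.5.

For (3), apply Proposition 5.2 to the family of closed chains parametrised by $U$, cutting it in two ways. The cut into $\Delta$ and $\beta$ gives $\Theta\equiv\Omega_\beta|_U$, since $X(\Delta)$ is a point. The cut into $\omega_1$ and $\omega_2$ gives $\Theta\equiv\Psi^*(\Omega_{\omega_1}+\Omega_{\omega_2})$. Hence
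$$\kappa\,\Omega_\beta|_U\equiv\Psi^*(\kappa\,\Omega_{\omega_1}+\kappa\,\Omega_{\omega_2}).$$
These are compatible forms by Theorem 3.2(3), and so Corollary 2.5 gives (3). ∎

By Proposition 2.4, the product of any two cluster tori of $X(\omega_1)$ and $X(\omega_2)$ is then a cluster torus of $X(\beta)$.

### 6.2 Consequences

The set $U$ is the non-vanishing locus of finitely many generalised minors, which measure the transversality of $P$ and $Q$. Write $f(\beta)$ for the number of frozen variables of $X(\beta)$.

**Corollary 6.3.** *Up to units, each of these minors is a cluster monomial in the seed $s$, and $S$ indexes the cluster variables dividing at least one of them. Moreover,*
$$f(\omega_1)+f(\omega_2)=f(\beta)+|S|.$$

*Proof.* The minors are regular on $X(\beta)$ and invertible on $T_s$, so they are monomials in $s$ with non-negative exponents at the mutable indices. Their zero loci have union $\bigcup_{v\in S}D_v$. Finally, both sides of the displayed formula compute the rank of $\mathcal O(U)^\times/\mathbb C^\times$. ∎

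Let $B_-=N_-H$ be the opposite Borel subgroup. For $u\leqslant w$ in the Bruhat order, the open Richardson variety is
$$R(u,w)=(B\dot wB\cap B_-\dot uB)/B\cong X(\underline w\ \underline{u^{-1}w_0}),$$
and we give it the cluster structure of this braid variety.

**Corollary 6.4.** *For $u\leqslant v\leqslant w$, the open set $R(u,w)\cap\dot vN_-B/B$ is a cluster localisation of $R(u,w)$, quasi-cluster isomorphic to $R(u,v)\times R(v,w)$.*

*More generally, every chain $u=v_0<\dots<v_m=w$ determines a cluster localisation quasi-cluster isomorphic to $\prod_jR(v_{j-1},v_j)$. If the chain is maximal, then this localisation is a cluster torus.*

*Proof.* The given open set consists of the flags opposite to $F_{vw_0}$, and it is non-empty as it contains the product described in [KL]. Apply Theorem 6.2 with $\beta_1=\underline w$, $\beta_2=\underline{u^{-1}w_0}$ and the Weyl group element $w_0vw_0$. The two factors are
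$$X(\underline{w_0v^{-1}}\ \underline w)\qquad\text{and}\qquad X(\underline{u^{-1}w_0}\ \underline{w_0vw_0}).$$
Repeated use of (4.1) identifies these with $R(v,w)$ and $R(u,v)$ respectively. The isomorphism (4.1) is quasi-cluster, by Propositions 4.1 and 5.2 together with Corollary 2.5. This proves the first statement.

For the second, split off $R(v_0,v_1)$, then $R(v_1,v_2)$, and so on. If the chain is maximal, then every factor is $\mathbb G_m$, so no mutable variables remain. ∎

## References

[BS] E. Brieskorn and K. Saito, *Artin-Gruppen und Coxeter-Gruppen*, Invent. Math. 17 (1972).

[CGGLSS] R. Casals, E. Gorsky, M. Gorsky, I. Le, L. Shen and J. Simental, *Cluster structures on braid varieties*, J. Amer. Math. Soc. 38 (2025).

[De] P. Deligne, *Action du groupe des tresses sur une catégorie*, Invent. Math. 128 (1997).

[Fr] C. Fraser, *Quasi-homomorphisms of cluster algebras*, Adv. in Appl. Math. 81 (2016).

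[GHK] M. Gross, P. Hacking and S. Keel, *Birational geometry of cluster algebras*, Algebr. Geom. 2 (2015).

[GKSS] E. Gorsky, S. Kim, T. Scroggin and J. Simental, *Splicing braid varieties*, arXiv preprint (2025).

[GLS] C. Geiß, B. Leclerc and J. Schröer, *Factorial cluster algebras*, Doc. Math. 18 (2013).

[GLSB] P. Galashin, T. Lam and M. Sherman-Bennett, *Braid variety cluster structures, II: general type*, Invent. Math.

[GLSBS] P. Galashin, T. Lam, M. Sherman-Bennett and D. Speyer, *Braid variety cluster structures, I: 3D plabic graphs*, arXiv preprint (2022).

[GP] J. E. Grabowski and M. Pressland, *Cluster structures via representation theory: cluster ensembles, tropical duality, cluster characters and quantisation*, arXiv preprint (2024).

[GSV] M. Gekhtman, M. Shapiro and A. Vainshtein, *Cluster algebras and Weil–Petersson forms*, Duke Math. J. 127 (2005).

[GSW] H. Gao, L. Shen and D. Weng, *Augmentations, fillings, and clusters*, Geom. Funct. Anal. 34 (2024).

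[KL] D. Kazhdan and G. Lusztig, *Representations of Coxeter groups and Hecke algebras*, Invent. Math. 53 (1979).

[Me] A. Mellit, *Cell decompositions of character varieties*, arXiv preprint (2019).

[Mi] Y. Mizuno, *Mutation sequences along weaves and amalgamation of braid varieties*, arXiv:2609.05833 (2026).

[Pa] L. Paris, *Parabolic subgroups of Artin groups*, J. Algebra 196 (1997).
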